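# A short proof of the complexity classification of the existential calculus of relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakamura (LICS 2023) showed that the equational theory of the existential calculus of relations with transitive closure is $\Pi^0_1$-complete, and that it is coNP-complete without transitive closure. Without intersection, he placed it in coNEXP and proved PSPACE-completeness for two subfragments. We reprove these results with four elementary lemmas, using no graph languages, edge saturations or pumping. The simpler argument also shows that the whole intersection-free fragment is PSPACE-complete, which that paper left open.

## 1. Introduction

A *structure* $M$ is a nonempty set with a binary relation $a^M$ for each variable $a$. The *atoms* are the variables $a$, their complements $a^-$, the identity $\mathsf I$, its complement $\mathsf I^-$, the empty relation $\bot$ and the full relation $\top$. *Terms* are built from atoms by composition ($\cdot$, usually omitted), union, intersection, converse ($^\smile$) and reflexive transitive closure ($^*$). A term $t$ denotes a relation $t^M$.

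An equation $t=s$ is *valid* if $t^M=s^M$ for all $M$, and $t\le s$ is valid if $t^M\subseteq s^M$ for all $M$. An equation is a pair of inequalities, and $t\le s$ is equivalent to $t\cup s=s$. We can therefore work with either form.

A *signature* is a set $S$ of permitted constructs with
$$\{\cdot,\cup\}\subseteq S\subseteq\{\cdot,\ \cup,\ \cap,\ {}^*,\ {}^\smile,\ \bot,\ \top,\ \mathsf I,\ a^-,\ \mathsf I^-\},$$
where $a^-$ stands for complementation of variables.

**Theorem.** *Validity of equations over a signature $S$ is*

1. *coNP-complete if $S$ does not contain $^*$;*
2. *PSPACE-complete if $S$ contains $^*$ but not $\cap$;*
3. *$\Pi^0_1$-complete if $S$ contains $^*$, $\cap$, and at least one of $a^-$ and $\mathsf I^-$.*

*The upper bounds allow arbitrarily many variables. Six variables suffice for the lower bounds.*

### Previous results

Nakamura [1, Theorems 24 and 50] proved part 1, and part 3 when $a^-\in S$. For part 2 he proved a coNEXP upper bound, and PSPACE-completeness when at least one of $a^-$ and $\mathsf I^-$ is absent [1, Theorems 35, 41 and 44]. He left the exact complexity open when both are present, and I know of no later work that settles it.

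He later proved undecidability with $\mathsf I^-$ as the only complement, by a reduction from periodic tiling [2]. PSPACE bounds are also known for relational Kleene algebra with $\top$ [3], with tests and nominals [4], and with graph loops [5].

### What is new

The main simplification concerns part 2. We show that a counterexample amounts to an annotated word that avoids polynomially many patterns, each involving only four positions. One rule treats variables, complements, converse and inequality alike. A single argument thus gives all three intersection-free upper bounds of [1], and it improves coNEXP to PSPACE.

| Claim | Proof in [1] | Proof here |
|---|---|---|
| Upper bounds in parts 1 and 3 | Graph languages, edge saturations, a homomorphism characterization | Restrict to a finite subset (Lemma 1) |
| Upper bounds in part 2 | Saturable paths, iterated saturation, pumping, a quantifier transformation, an automaton with a separate soundness proof for each subfragment | Forbid four-position patterns (Lemmas 2 and 3) |
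| Lower bound in part 3 | Context-free universality, via three lemmas on hypotheses | One reduction from Post's problem (Lemma 4) |

The reduction in Lemma 4 uses a fixed set of variables. It also covers the $\mathsf I^-$ case, so no tiling argument is needed.

Several ingredients are borrowed. Lemma 1 is the usual preservation argument for existential formulas. Labelling positions by sets of automaton states goes back at least to Vardi [6], and [1] uses it, following work on atomic negation in dynamic logic [7]. The quotient by forced equalities occurs for one subfragment in [1, Lemma 42]. Testing nonemptiness of $f$ by $\top f\top$ is classical [8] and is also used in [1].

### Standard facts used

We use only the following results.

- A regular expression can be converted in polynomial time to an equivalent nondeterministic finite automaton (NFA) of linear size, with $\varepsilon$-transitions and one final state [9].
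- Nondeterministic polynomial space equals PSPACE (Savitch's theorem), and DNF tautology is coNP-hard [9].
- Equivalence of regular expressions over two letters is PSPACE-hard [10].
- The *modified Post correspondence problem* is $\Sigma^0_1$-complete [9, §8.5]. Its input is a list $(u_1,v_1),\dots,(u_m,v_m)$ of pairs of nonempty words over $\{a,b\}$. It asks whether $u_{i_1}\cdots u_{i_k}=v_{i_1}\cdots v_{i_k}$ for some $k\ge1$ and indices with $i_1=1$.

## 2. The upper bounds in parts 1 and 3

For a nonempty $X\subseteq M$, let $M|X$ be the induced substructure.

**Lemma 1.**

*(a) $t^{M|X}\subseteq t^M$.*

*(b) If $(x,y)\in t^M$, then $(x,y)\in t^{M|X}$ for some finite $X\supseteq\{x,y\}$. If $t$ has no star, $X$ needs at most one further element for each composition in $t$.*

*Proof.* (a) The value of an atom in $M|X$ is the restriction of its value in $M$, and all five operations are monotone.

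(b) Use induction on $t$. By (a), a set that works still works when enlarged.

- For an atom, take $\{x,y\}$.
- For a union or a converse, take the set given by the relevant subterm.
- For an intersection, take the union of the two sets.
- For a composition, choose a midpoint and take the union of the sets for the two steps.
- For a star, choose a finite chain from $x$ to $y$, and take the union of $\{x\}$ and the sets for its steps.

Without star, the only elements ever added are the midpoints. ∎

If $(x,y)\in t^M\setminus s^M$, take $X$ from (b). By (a) applied to $s$, the pair is still a counterexample in $M|X$. So every invalid inequality $t\le s$ has a finite counterexample, with at most $|t|+2$ elements if $t$ has no star.

Terms can be evaluated on a finite structure in polynomial time using Boolean matrices. Hence invalidity is recursively enumerable, and it is in NP without star. This proves both upper bounds.

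## 3. The upper bound in part 2

Fix intersection-free terms $t,s$ of total size $N$. The *literals* are $\mathsf I$, $\mathsf I^-$, and $a$, $a^-$, $a^\smile$, $(a^-)^\smile$ for each variable $a$ in $t$ or $s$. Every literal $\ell$ has a complement $\ell^-$ and a converse $\ell^\smile$ among the literals. Both $\mathsf I$ and $\mathsf I^-$ are their own converses.

Push converses down to the atoms and replace $\top$ by $\mathsf I\cup\mathsf I^-$. Now $t$ and $s$ are regular expressions whose letters are the literals other than $\mathsf I$, with $\mathsf I$ as the empty word. Since composition distributes over unions, $t^M$ is the union of $w^M$ over the words $w$ in the language $L(t)$. The same holds for $s$.

Take an NFA for $s$ with state set $Q$, initial state $q_0$ and final state $q_f$. Label its $\varepsilon$-transitions by $\mathsf I$, and add a loop $p\xrightarrow{\mathsf I}p$ at every state. A *move* in a structure $M$ goes from $(p,x)$ to $(q,y)$ if there is a transition $p\xrightarrow{\ell}q$ with $(x,y)\in\ell^M$. Thus
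$$(x,y)\in s^M\iff (q_f,y)\text{ is reachable from }(q_0,x)\text{ by moves.}$$

A *trace* is a sequence $U_0\,\ell_1\,U_1\cdots\ell_n\,U_n$, with $n\ge0$, such that
$$\ell_1\cdots\ell_n\in L(t),\qquad U_i\subseteq Q,\qquad q_0\in U_0,\qquad q_f\notin U_n.$$
In particular, no $\ell_i$ is $\mathsf I$. A trace *demands* the following statements about its positions $0,\dots,n$:

- **(D1)** $\mathsf I(i,i)$ for every $i$;
- **(D2)** $\ell_i(i-1,i)$ for $1\le i\le n$;
- **(D3)** $\ell^-(i,j)$ whenever some transition $p\xrightarrow{\ell}q$ has $p\in U_i$ and $q\notin U_j$.

We regard $\ell(i,j)$ and $\ell^\smile(j,i)$ as the same statement. A *clash* consists of four demands
$$\mathsf I(i,i'),\qquad \mathsf I(j,j'),\qquad \ell(i,j),\qquad \ell^-(i',j'),$$
where the positions need not be distinct. By (D1), demanding both $\ell(i,j)$ and $\ell^-(i,j)$ already gives a clash.

**Lemma 2.** *The inequality $t\le s$ is invalid if and only if some trace has no clash.*

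*Proof.* Suppose $(x,y)\in t^M\setminus s^M$. Choose a word $\ell_1\cdots\ell_n\in L(t)$ and elements $x=x_0,\dots,x_n=y$ with $(x_{i-1},x_i)\in\ell_i^M$. Put
$$U_i=\{q:(q,x_i)\text{ is reachable from }(q_0,x)\}.$$
This is a trace. Every demand holds in $M$ when position $i$ is read as $x_i$. For (D3), the reason is that $(x_i,x_j)\in\ell^M$ would put $q$ into $U_j$. So there is no clash.

Conversely, take a trace with no clash. Write $i\approx j$ if $\mathsf I(i,j)$ is demanded. This relation is reflexive and symmetric.

*If $i\approx j$, then $U_i=U_j$.* Otherwise, by symmetry, we may assume that some $p$ lies in $U_i\setminus U_j$. Applying (D3) to the loop at $p$ demands $\mathsf I^-(i,j)$, which gives a clash.

*The relation $\approx$ is transitive.* Let $i\approx j\approx k$, where we may assume $j\ne k$. The demand $\mathsf I(j,k)$ can then only come from (D3). That rule depends on $j$ only through $U_j$, and $U_j=U_i$. So it also demands $\mathsf I(i,k)$.

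Let $M$ be the set of $\approx$-classes, with
$$a^M=\{([i],[j]):a(i,j)\text{ is demanded}\}.$$
The same formula with $\mathsf I$ in place of $a$ describes the identity on $M$. So demands of the form $a(i,j)$ or $\mathsf I(i,j)$ hold in $M$, and a failed demand of the form $a^-(i',j')$ or $\mathsf I^-(i',j')$ would give a clash. By our convention on converses, every demand has one of these forms. Hence all demands hold in $M$.

By (D2), $([0],[n])\in t^M$. Call $(q,[j])$ *marked* if $q\in U_j$. This is well defined because $U_j$ is constant on classes. By (D3), no move leads from a marked pair to an unmarked one. Since $(q_0,[0])$ is marked and $(q_f,[n])$ is not, $([0],[n])\notin s^M$. ∎

**Lemma 3.** *Whether some trace has no clash is decidable in polynomial space.*

*Proof.* View a trace as a word whose letter at position $i$ is $(\ell_i,U_i)$, with a dummy symbol $\ell_0$. A *pattern* is a conjunction of conditions on four position variables, each condition having one of the forms
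$$i=j,\qquad j=i+1,\qquad \ell_i=\ell,\qquad p\in U_i,\qquad p\notin U_i.$$
A trace *matches* the pattern if some assignment of positions to the variables satisfies it.

By (D1)–(D3), the statement "$\ell(i,j)$ is demanded" is a disjunction of $O(N)$ conjunctions of at most two such conditions. A clash consists of four demands, with $O(N)$ choices of $\ell$. Multiplying out, we obtain in polynomial time a list of $O(N^5)$ patterns such that a trace has a clash exactly when it matches one of them.

Each pattern is recognized by an NFA with $3^4$ states. The state records, for each variable, whether it is unplaced, placed at the last letter read, or placed earlier. At each letter the NFA guesses which unplaced variables to place there. It checks a condition on $\ell_i$ or $U_i$ when it places $i$. It enforces $i=j$ by placing both variables together, and $j=i+1$ by placing $j$ only directly after $i$. It accepts if all four variables have been placed.

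Now guess a trace one letter at a time, starting with $q_0\in U_0$. Store only:

- the current letter;
- the set of reachable states of an NFA for $L(t)$;
- the set of reachable states of each pattern NFA.

Stop at a guessed point. Accept if the NFA for $L(t)$ accepts, the current set $U_n$ omits $q_f$, and no pattern NFA accepts. This uses polynomial space and succeeds exactly on the traces with no clash. Savitch's theorem finishes the proof. ∎

Since PSPACE is closed under complement, Lemmas 2 and 3 prove the upper bound in part 2.

**Example.** The automaton construction of [1] fails on the valid inequality $aba^-\le a\,\mathsf I^-\cup\mathsf I^-a^-$ [1, Remark 45]. For the right side, use the transitions
$$q_0\xrightarrow{a}p\xrightarrow{\mathsf I^-}q_f,\qquad q_0\xrightarrow{\mathsf I^-}p'\xrightarrow{a^-}q_f.$$
Every trace demands $a(0,1)$ and $a^-(2,3)$. If $p\notin U_1$ or $p'\in U_2$, then (D3) demands the complement of one of these. Otherwise (D3) demands $\mathsf I(0,2)$ and $\mathsf I(1,3)$. In both cases there is a clash.

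## 4. The lower bounds

### Parts 1 and 2

These bounds are classical. A term $r$ built from variables by $\cdot$, $\cup$ and $^*$ denotes $\bigcup_{w\in L(r)}w^M$. On the directed path spelling a word $w$, it relates the first vertex to the last exactly when $w\in L(r)$. So an equation between two such terms is valid if and only if their languages are equal.

This gives PSPACE-hardness in part 2. Constants in the regular expressions cause no difficulty. Simplify $\emptyset$ away, replace $\varepsilon$ by $c^*$ and each letter $\alpha$ by $\alpha c^*$ for a new letter $c$, and prefix both expressions by $c^*$. Each language becomes its inverse image under erasing $c$.

For part 1, take a DNF formula in $n$ propositional variables with no contradictory conjunction. Translate each conjunction to a product $r_1\cdots r_n$. Here $r_i$ is $a$, $b$ or $a\cup b$ according as the $i$th variable occurs positively, negatively or not at all. The union of these products has the same language as $(a\cup b)^n$ exactly when the formula is a tautology. This gives coNP-hardness.

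### Part 3

Take an instance $(u_1,v_1),\dots,(u_m,v_m)$ of the modified Post problem. We use the variables $a,b$, an end marker $c$, and two variables $g,h$ that link the two reading positions. Let $e$ be **either a sixth variable or the constant $\mathsf I$**. The proof is the same in both cases.

Let $\alpha,\beta$ range over $\{a,b,c\}$, and put $\hat\alpha=(gh)^*\alpha$. Define
$$t=(u_1\cap v_1g)\ \Big(\bigcup_{i=1}^m(u_i\cap h\,v_i\,g)\Big)^{*}\ (c\cap hc),$$
$$f=\bigcup_{\alpha}\big(e^*\hat\alpha\cap\hat\alpha\,e^-\big)\ \cup\ \bigcup_{\alpha\ne\beta}\big(e^*\hat\beta\cap\hat\alpha\,\top\big).$$
Unfolding the definition shows that $f$ is empty in a structure exactly when
$$(x,x')\in e^*,\quad (x,y)\in\hat\alpha,\quad (x',y')\in\hat\beta\quad\Longrightarrow\quad \alpha=\beta\ \text{ and }\ (y,y')\in e.\tag{$*$}$$
Indeed, $f$ consists of the pairs $(x,y')$ arising from violations of $(*)$.

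**Lemma 4.** *The instance has a solution if and only if $t\le\top f\top$ is invalid.*

*Proof.* Suppose $(x,y)\in t^M\setminus(\top f\top)^M$. Then $f^M$ is empty, so $(*)$ holds. The definition of $t$ gives indices $i_1=1,i_2,\dots,i_k$ and two walks from $x$, labelled
$$u_{i_1}u_{i_2}\cdots u_{i_k}\,c\qquad\text{and}\qquad v_{i_1}\,gh\,v_{i_2}\,gh\cdots v_{i_k}\,gh\,c.$$
Read as sequences of steps $\hat\alpha$, they spell $uc$ and $vc$, where $u=u_{i_1}\cdots u_{i_k}$ and $v=v_{i_1}\cdots v_{i_k}$.

Start from $(x,x)\in e^*$ and follow both walks one step at a time. By $(*)$, their next letters agree and their next vertices are again related by $e^*$. So one of $uc$ and $vc$ is a prefix of the other. Since $c$ occurs only at the end, $u=v$.

Conversely, let $i_1,\dots,i_k$ be a solution with common word $w$. Take the directed path $0,1,\dots,|w|+1$ spelling $wc$. For $1\le j\le k$, put $x_j=|u_{i_1}\cdots u_{i_j}|$ and $y_j=|v_{i_1}\cdots v_{i_j}|$. Interpret $e$ as the identity, and set
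$$g=\{(y_j,x_j):1\le j\le k\},\qquad h=\{(x_j,y_j):1\le j\le k\}.$$
Since $x_k=y_k=|w|$, the intermediate points $x_1,\dots,x_k$ witness $(0,|w|+1)\in t$.

The words $u_i$ are nonempty, so the $x_j$ are distinct. Hence $gh$ is contained in the identity, and $\hat\alpha=\alpha$. Every vertex has at most one outgoing edge labelled by $a$, $b$ or $c$, so $(*)$ holds. Thus $\top f\top$ is empty while $t$ is not. ∎

It remains to check the signature. If $e$ is a variable, write $\top$ as $e\cup e^-$. If $e=\mathsf I$, delete the factors $e^*$ and write $\top$ as $(\mathsf I^-)^*$. The inequality then uses only $\cdot$, $\cup$, $\cap$, $^*$ and the chosen kind of complement. By Lemma 4, validity is $\Pi^0_1$-hard in both cases. This completes the proof of the Theorem.

## 5. A remark on edge saturations

We did not need the edge-saturation characterization [1, Theorem 18], but it too follows by restriction. In the notation of [1], each term $t$ has a set $\mathcal G(t)$ of finite graphs with two distinguished vertices. By the usual induction on terms, $(x,y)\in t^M$ exactly when one of these graphs maps homomorphically to $(M,x,y)$.

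Up to isomorphism, the quotients of the saturations of a graph are the pointed structures onto which it maps. In one direction, use the quotient map. In the other, pull the relations of the structure back along the surjection.

The characterization therefore says that $t\le s$ is valid exactly when $s$ relates the distinguished points of every structure onto which a graph of $\mathcal G(t)$ maps. This condition is necessary because $t$ relates those points. For sufficiency, let $(x,y)\in t^M$, restrict $M$ to the image of a witnessing homomorphism, and apply Lemma 1(a) to $s$.
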